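# The Boltzmann–Grad limit of the Lorentz gas in an arbitrary polycrystal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marklof and Strömbergsson proposed a generalized linear Boltzmann equation for polycrystals. It rests on a limit theorem for one free flight through pairwise incommensurable lattices, shifted according to the starting point. We prove that the whole trajectory converges in the Boltzmann–Grad limit, for every polycrystal and in every dimension $d\ge2$, with no shift and no arithmetic hypothesis. For incommensurable convex grains the limit is the process they proposed. In general it has an additional variable, taking finitely many values in each bounded region, and its free paths need not have exponential tails.

## 1. Setting and results

Vectors are rows, written $p=(p_1,p_\perp)\in\mathbb R\times\mathbb R^{d-1}$. We write $\mathbb S$ for the unit sphere and $\operatorname{dir}(p)=p/|p|$. A *grid* is a translate of a lattice of full rank. Two lattices $\Lambda,\Lambda'$, and any translates of them, are *commensurable* if $c\Lambda\subset\Lambda'$ for some $c>0$.

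A *polycrystal* is a locally finite family of open sets $\Omega_i\subset\mathbb R^d$ with Lebesgue-null boundaries, called grains, together with grids $L_i$. The scatterers are the open balls of radius $r=\epsilon^{d/(d-1)}$ centred at the points of
$$\mathcal P_\epsilon=\bigcup_i(\Omega_i\cap\epsilon L_i^\epsilon),\qquad L_i^\epsilon=L_i+t_i(\epsilon).$$
The main case is $t_i=0$. We allow any shifts with $t_i(\epsilon)=t_j(\epsilon)$ whenever $L_i$ and $L_j$ are commensurable.

The particle moves at unit speed. When it enters the ball centred at $y$ at the point $y+r\nu$ with velocity $v$, it leaves instantly from $y+r\beta$ with velocity $v^+$, where $(v^+,\beta)=\Theta(v,\nu)\in\mathbb S\times\mathbb S$. We assume:

- $\Theta$ is $C^1$ on an open set $\mathcal D$ of full measure in $\{v\cdot\nu<0\}$;
- $v^+\cdot\beta>0$, and $\nu\mapsto v^+$ has invertible differential.

Specular reflection is an example. A collision is *proper* if $(v,\nu)\in\mathcal D$ and the ball touches no other ball. After an improper collision, or a start inside a ball, the motion may be defined arbitrarily. We shall see that on bounded time intervals these events have vanishing probability.

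The particle starts at $y_0+r\beta_0(v_0)$ with velocity $v_0$. We treat two kinds of initial data.

**(A) Particle cloud.** The pair $(y_0,v_0)$ has a probability density $f_0$, and $\beta_0=0$.

**(B) Point source, as in [MS15].** Here $t_i=x/\epsilon$ and $y_0=x+\epsilon q$ for fixed $x,q\in\mathbb R^d$. The velocity $v_0$ has a density $f_0$, and $\beta_0:\mathbb S\to\mathbb R^d$ is $C^1$. If $q\in\bigcup L_i$, the rays $\beta_0(v)+\mathbb R_{\ge0}v$ are assumed to miss the open unit ball.

### Previous results

For a single lattice, convergence of the trajectory was proved in [MS11], building on [MS10]. See also [CG] for $d=2$.

For polycrystals, [MS15, Theorems 1–4] give the limit law of the *first collision* for data (B). They assume disjoint convex grains, pairwise incommensurable grids of covolume one, and an irrationality condition on $q$. They note that random offsets can replace the shift $x/\epsilon$. From this law they construct a random flight with Kolmogorov equation
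$$(\partial_t+v\cdot\nabla_x-\partial_\xi)f_t(x,v,\xi,v_+)=\int_{\mathbb S} f_t(x,v_0,0,v)\,p_{\mathbf 0}(v_0,x,v,\xi,v_+)\,dv_0 .\tag{1}$$
Convergence to that flight is explicitly left unproved [MS15, §9].

Later, [MS24] proved convergence for a general class of fixed point sets. Palmer and Strömbergsson [PS] showed that this class contains all finite unions of grids. A polycrystal is not a rescaling of a fixed point set, and [PS, Remark 1.2] notes that a rigorous treatment would require extending that framework. The recent paper [LM] treats polyhedral scatterers on a single lattice. I know of no earlier proof of convergence for polycrystals, even incommensurable ones.

### New results

**Theorem 1.** *For every polycrystal and all initial data (A) or (B), the position and velocity $(x^\epsilon(t),v^\epsilon(t))_{t\ge0}$ converge in law in Skorokhod space as $\epsilon\to0$. The limit is a random flight with finitely many collisions in each bounded time interval. For bounded times and bounded initial positions, it is generated by the Markov chain of §4, in which each scatterer has one of finitely many types. In case (A) the limit does not depend on the shifts $t_i(\epsilon)$.*

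Thus one flight is replaced by the whole trajectory, and all arithmetic hypotheses are removed. Twinned crystals are covered. Grains may be nonconvex and may overlap, so crystals with several atoms per cell are covered too. Taking all $\Omega_i=\mathbb R^d$ recovers the convergence theorem of [PS] for specular reflection.

**Theorem 2.** *Suppose the grains are disjoint and convex, the grids are pairwise incommensurable of covolume one, and reflection is specular. For data (A) and arbitrary shifts, including $t_i=0$, the limit is the random flight of [MS15] associated with (1).*

**Theorem 3.** *Suppose the grains are disjoint and convex, and the lattices underlying the $L_i$ form a finite set with $m$ commensurability classes. For data (A), the first flight length $\xi_1$ of the limit satisfies*
$$\mathbb P(\xi_1>\xi\mid y_0,v_0)\ge c\,(\xi+n_\xi)^{-md}\qquad(\xi\ge1).$$
*Here $n_\xi$ is the number of grains meeting $y_0+[0,\xi]v_0$, and $c>0$ depends only on the finite set of lattices.*

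For a tiling by equal cubes with finitely many crystal orientations, Theorem 3 gives a power-law lower bound, whatever the offsets. The kernels of [MS15] decay exponentially for these grains [MS15, Proposition 8]. So incommensurability cannot be dropped from Theorem 2.

### Method

The renormalization and the use of Shah's theorem come from [MS10, MS14]. The idea of marking scatterers comes from [MS24, PS], and the Palm measure viewpoint appears in [Ma].

Unlike the earlier convergence proofs, we do not establish equidistribution uniformly over scatterers. We prove it only on average (Proposition 8), by domination and ergodicity. This suffices because each itinerary of $n$ scatterers has weight $O(\epsilon^{nd})$ and, after localization, gives an equicontinuous density for the outgoing velocity.

**In §§2–5 there are finitely many grains $\Omega_1,\dots,\Omega_N$, all bounded.** This restriction is removed in §6.

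## 2. Spaces of grids

Let $G=\mathrm{SL}_d(\mathbb R)$ and $\mathcal A=G\ltimes\mathbb R^d$, acting by $p(g,w)=pg+w$. Let $X$ be the space of tuples $Z=(Z_1,\dots,Z_N)$ of grids with the same covolumes as $L=(L_1,\dots,L_N)$. It is the quotient of $\mathcal A^N$ by a lattice. The map sending $Z$ to its tuple of underlying lattices is proper.

We write elements of $\mathcal A^N$ as $h=(h_i)$, and embed $G$ and $\mathbb R^d$ diagonally. Put
$$D_\epsilon=\epsilon\operatorname{diag}(1,r^{-1},\dots,r^{-1})\in G,\qquad \mathsf n(u)=\begin{pmatrix}1&u\\0&I\end{pmatrix},\qquad U=\{\mathsf n(u):u\in\mathbb R^{d-1}\}.$$

We use the following published results.

- **(F1)** (Ratner [Rat]; Shah [Sh, Theorem 1.4].) For $Z\in X$ there is a closed connected subgroup $H_Z\supset G$ such that $\overline{ZG}=ZH_Z$ carries an $H_Z$-invariant probability measure $m_Z$. If $u$ has a density, the law of $Z\mathsf n(u)D_\epsilon$ tends to $m_Z$.
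- **(F2)** (Moore [Mo].) In a unitary representation of $G$, every $U$-fixed vector is $G$-fixed.
- **(F3)** [Rag, Theorem 1.13]. An orbit in $X$ of a closed subgroup is closed if it has a finite invariant measure. Closed orbits carry the quotient topology.
- **(F4)** (Borel; see [MS14, Lemma 8].) If the stabilizers in $G$ of two lattices in $\mathbb R^d$ intersect in a lattice of $G$, the two lattices are commensurable.

Let $\Lambda_i$ be the lattice underlying $L_i$, and write $i\sim j$ for commensurability. Set
$$S=\{g\in G^N:g_i=g_j\text{ if }i\sim j\},\qquad W_0=\{w\in(\mathbb R^d)^N:w_i=w_j\text{ if }i\sim j\}.$$

**Lemma 4.** *$H_L=S\ltimes W'$ for an $S$-invariant subspace $W'\subset(\mathbb R^d)^N$.*

*Proof.* The $G$-modules $\mathfrak g=\mathfrak{sl}_d(\mathbb R)$ and $\mathbb R^d$ are absolutely irreducible and non-isomorphic. Hence
$$\operatorname{Lie}H_L=(\mathfrak g\otimes E)\oplus(\mathbb R^d\otimes E')$$
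for subspaces $E,E'\subset\mathbb R^N$. The space $E$ contains $(1,\dots,1)$. Taking brackets shows that it is closed under coordinatewise multiplication. So it consists of the vectors constant on the blocks of some partition. It remains to identify the blocks.

If $i,j$ lie in one block, $m_L$ projects to a finite invariant measure on the orbit $(\Lambda_i,\Lambda_j)G$. Then $i\sim j$ by (F4).

Conversely, a relation $c\Lambda_i\subset\Lambda_j$ is closed and $G$-invariant, so it holds throughout $LH_L$. This is impossible if $g_i$ and $g_j$ vary independently. ∎

Let $W_1$ be the smallest subspace containing $W_0$ that is spanned by vectors of $\prod\Lambda_i$. The elements of $S$ preserving $\prod\mathbb Q\Lambda_i$ are dense in $S$, because $\mathrm{SL}_d(\mathbb Q)$ is dense in $G$. They preserve $W_0$, hence $W_1$. So $W_1$ is $S$-invariant. Define
$$W=W'+W_1,\qquad H=S\ltimes W,\qquad Y=LH.$$

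For $Z\in Y$, the set $Z+W_1$ is a compact torus in which $Z+W_0$ is dense. Indeed, this holds for $L$ by Kronecker's theorem, and $H$ normalizes $W_0$ and $W_1$.

Let $Pf(Z)$ be the average of $f$ over this torus, and define
$$\mu(f)=m_L(Pf).$$
The operator $P$ commutes with $H$. Hence $\mu$ is invariant under $H_L$ and $W_1$, and so under $H$. By (F3), $Y$ is closed. The formula $Pf(Lh)=\int_{L+W_1}f(Zh)\,dZ$ shows that $P$ preserves $C_b(Y)$. Note also that $H$ contains the diagonal copy of $\mathcal A$, and that $L^\epsilon\in L+W_0\subset Y$.

Configurations seen from a point of the $j$th grid lie in
$$Y_j=\{Z\in Y:0\in Z_j\}.$$
This closed set is invariant under $H_j=S\ltimes\{w\in W:w_j=0\}$. A **type** $a$ is an index $j$ together with an $H_j$-orbit $Y^a\subset Y_j$. We then write $H^a=H_j$.

**Lemma 5.** *There are finitely many types. Each $Y^a$ is open and closed in $Y_j$, and carries an $H^a$-invariant probability measure $\mu_a$ that is ergodic for $U$. There is a constant $\kappa_a$ such that, for all Borel $\varphi\ge0$,*
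$$\int_Y\ \sum_{p\in Z_j:\ Z-p\in Y^a}\varphi(Z-p,p)\,d\mu(Z)=\kappa_a\iint\varphi(Z,p)\,d\mu_a(Z)\,dp.\tag{2}$$

*Proof.* Multiplication $H_j\times\mathbb R^d\to H$ is a diffeomorphism. It takes the product of Haar measures to a Haar measure, since Haar measure on both semidirect products has the form $dg\,dw$.

If $Z\in Y_j$ and $(h,p)\in H_j\times\mathbb R^d$ is near the identity, then $Zh+p\in Y_j$ only when $p=0$. So the $H_j$-orbits are open in $Y_j$, hence also closed. Each orbit meets the compact set of $Z\in Y_j$ with underlying lattices $(\Lambda_i)$. So there are finitely many orbits.

It also follows that
$$\pi:Y^a\times\mathbb R^d\to Y,\qquad \pi(Z,p)=Z+p,$$
is a local homeomorphism. Locally it takes the product of a suitably normalized Haar measure on $Y^a$ and Lebesgue measure to $\mu$. Summing over the fibres of $\pi$ gives (2), with this Haar measure in place of $\kappa_a\mu_a$.

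Take $\varphi=1_{[0,1]^d}(p)$. By translation invariance of $\mu$, the left side is at most $1/\operatorname{covol}(L_j)$. So the Haar measure is finite and can be normalized.

Finally, a $U$-invariant $f\in L^2(\mu_a)$ is $G$-invariant by (F2). By Mautner's lemma it is invariant under each $h\in H_j$ with $D_\epsilon^{-1}hD_\epsilon\to1$ as $\epsilon\to0$ or as $\epsilon\to\infty$. These elements include $U$ and its transpose in each factor of $S$. They also span the translation part, since $D_\epsilon$ has no eigenvalue $1$ for $\epsilon\neq1$. So they generate $H_j$, and $f$ is constant. ∎

For example, let $L_1=\mathbb Z^2$ and let $L_2$ be its rotation by $\arctan(3/4)$. Then $H_1=G$, and points of $L_1\cap L_2$ have a different type from the other points of $L_1$.

## 3. Equidistribution

Fix $R:\mathbb S\to\mathrm{SO}(d)$ with $vR(v)=e_1$, smooth off one point $v_*$. The configuration seen from $y$ in direction $v$ is
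$$Z_\epsilon(y,v)=(L^\epsilon-y/\epsilon)R(v)D_\epsilon\in Y.$$
For every $p\in\mathbb R^d$,
$$z=y+(p_1,rp_\perp)R(v)^{-1}\quad\Longrightarrow\quad Z_\epsilon(z,v)=Z_\epsilon(y,v)-p.\tag{3}$$
Under this correspondence, $z\in\epsilon L_i^\epsilon$ if and only if $p\in Z_\epsilon(y,v)_i$.

Conjugation $g\mapsto D_\epsilon^{-1}gD_\epsilon$ multiplies the upper right block by $r^{-1}$ and the lower left block by $r$. It fixes the diagonal blocks.

The next lemma is standard; compare [MS10, §5].

**Lemma 6.** *If $Z\in X$ and $v$ has a density, the law of $ZR(v)D_\epsilon$ tends to $m_Z$.*

*Proof.* Near $\bar v\ne v_*$, write $R(v)=R(\bar v)\mathsf n(u(v))k(v)$, with $k(v)$ block lower triangular and $k(\bar v)=I$. The vector $vR(\bar v)$ is proportional to $(1,-u(v))$, so $u$ is a local chart. Also $D_\epsilon^{-1}k(v)D_\epsilon\to I$ as $v\to\bar v$, uniformly in $\epsilon\le1$.

A function in $C_c(X)$ is uniformly continuous under the right action. Discard a small neighbourhood of $v_*$, cut the rest of the sphere into small pieces, and apply (F1) to $ZR(\bar v)$ on each piece. Since $m_{ZR(\bar v)}=m_Z$, the claim follows. ∎

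We have
$$Z_\epsilon(y,v)\in LR(v)D_\epsilon+W_0.\tag{4}$$
In particular its underlying lattices do not depend on $y$. By Lemma 6 and properness, the laws of $Z_\epsilon(y,v)$ are tight whenever $v$ has a fixed density, however $y$ is chosen.

**Proposition 7.** *If $(y,v)$ has a density, then $(y,v,Z_\epsilon(y,v))$ converges in law to $(y,v,Z)$, where $Z$ is independent of $(y,v)$ and has law $\mu$.*

*Proof.* Since the density is arbitrary, it suffices to show that every limit point $\lambda$ of the laws of $Z_\epsilon(y,v)$ equals $\mu$. By (4) and Lemma 6,
$$\lambda(Pf)=m_L(Pf)=\mu(f)\qquad(f\in C_b(Y)).\tag{5}$$
By (3), translating $Z_\epsilon(y,v)$ by a fixed $w\in e_1^\perp$ amounts to moving $y$ by $O(r)$. Continuity of translations in $L^1$ shows that $\lambda$ is $e_1^\perp$-invariant.

We claim that $Z+e_1^\perp$ is dense in $Z+W_1$ for $\lambda$-almost every $Z$. This property depends only on the underlying lattices. By (5), these have the same law under $\lambda$ and $\mu$. So it suffices to check it for the lattices $(\Lambda_ig_i)$, for almost every $g\in S$.

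The characters of $\prod\mathbb R^d/\Lambda_ig_i$ are given by the vectors $(l_ig_i^{-T})_i$ with $l_i\in\Lambda_i^*$. For a commensurability class $C$, put $l_C=\sum_{i\in C}l_i$ and let $g_C$ be the common value of $g_i$ on $C$. The character is trivial on $e_1^\perp$ exactly when
$$\sum_C l_C\,g_C^{-T}\in\mathbb Re_1.$$
If some $l_C\ne0$, this holds only for a null set of $g$. If all $l_C=0$, the character is trivial on $W_0$, hence on $W_1$. There are countably many characters, so the claim follows.

By Weyl's theorem, the averages of $f$ over large balls in $Z+e_1^\perp$ therefore tend to $Pf(Z)$ for $\lambda$-almost every $Z$. Invariance and dominated convergence give $\lambda(f)=\lambda(Pf)=\mu(f)$. ∎

**Proposition 8.** *Let $a$ be a type with index $j$, let $B$ be a ball, and put*
$$\mathcal Q_\epsilon=\{y\in B\cap\epsilon L_j^\epsilon:\ L^\epsilon-y/\epsilon\in Y^a\}.$$
*If $f\in C_b(Y^a)$ satisfies $\mu_a(f)=0$, and $\mathcal K\subset C(\mathbb S)$ is relatively compact, then*
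$$\epsilon^d\sum_{y\in\mathcal Q_\epsilon}\ \sup_{\psi\in\mathcal K}\left|\int_{\mathbb S}\psi(v)f(Z_\epsilon(y,v))\,dv\right|\longrightarrow0.$$

*Proof.* We have $\#\mathcal Q_\epsilon=O(\epsilon^{-d})$. Using a finite net in $\mathcal K$ and linearity, we may assume that $\mathcal K$ consists of one continuous probability density $\psi$.

Suppose the conclusion fails. After possibly replacing $f$ by $-f$, there are $\delta>0$, a sequence $\epsilon\to0$, and subsets $\mathcal Q'_\epsilon\subset\mathcal Q_\epsilon$ of size at least $\delta\epsilon^{-d}$ on which the integral is at least $\delta$.

Choose $y$ uniformly in $\mathcal Q'_\epsilon$, and choose $v$ independently with density $\psi$. By tightness, the laws of $Z_\epsilon(y,v)$ have a limit point $\lambda$. It is a probability measure on $Y^a$ with $\lambda(f)\ge\delta$. We show that $\lambda=\mu_a$, which is a contradiction.

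*Domination.* Take nonnegative $\varphi\in C_c(Y^a)$ and $\chi\in C_c(\mathbb R^d)$ with $\int\chi=1$. Put
$$\hat\varphi(Z)=\sum_{p\in Z_j:\ Z-p\in Y^a}\chi(p)\varphi(Z-p).$$
Since $\pi$ is a local homeomorphism, $\hat\varphi\in C_c(Y)$. The change of variables (3) has Jacobian $r^{d-1}=\epsilon^d$. So for a fixed larger ball $B'$ and every $v$,
$$\epsilon^d\sum_{y\in\mathcal Q_\epsilon}\varphi(Z_\epsilon(y,v))\le\int_{B'}\hat\varphi(Z_\epsilon(z,v))\,dz.$$
Integrate against $\psi$, and apply Proposition 7 and (2). This gives $\delta\lambda(\varphi)\le|B'|\kappa_a\mu_a(\varphi)$. So $\lambda$ has a bounded density with respect to $\mu_a$.

*Invariance.* Fix $u\in\mathbb R^{d-1}$ and put $v'=\operatorname{dir}(v-r(0,u)R(v)^{-1})$. On compact subsets of $\mathbb S\setminus\{v_*\}$, the map $v\mapsto v'$ tends to the identity in $C^1$. So the law of $v'$ tends to that of $v$ in total variation.

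On these subsets, $Q=R(v)^{-1}R(v')$ satisfies $Q=I+O(r)$ and
$$e_1Q^{-1}=v'R(v)=e_1-r(0,u)+O(r^2).$$
Hence $e_1Q=e_1+r(0,u)+O(r^2)$, and
$$Z_\epsilon(y,v')=Z_\epsilon(y,v)\,D_\epsilon^{-1}QD_\epsilon=Z_\epsilon(y,v)\,(\mathsf n(u)+O(r)).$$
So $\lambda$ is $U$-invariant. By Lemma 5 its density is constant, and $\lambda=\mu_a$. ∎

## 4. The limit chain

Add an initial type $0$ by setting
$$(Y^0,H^0,\mu_0)=\begin{cases}(Y,H,\mu)&\text{in case (A)},\\ \big(\overline{(L-q)G},\,H_{L-q},\,m_{L-q}\big)&\text{in case (B)}.\end{cases}$$
For every type, $Y^a\subset Y$ is then a closed orbit of a connected group $H^a\supset G$.

A **record** $c=(y,a,\nu,v,\beta)$ lists a centre, a type, an entry point, an outgoing velocity and an exit point. A **state** is a pair $\omega=(c,Z)$ with $Z\in Y^a$. We adjoin two isolated absorbing points: $\dagger$ for escape and $\ddagger$ for failure.

Given a state, put $s=(\beta R(v))_\perp$. For $|p_\perp-s|<1$ put
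$$\nu(p)=\Big(-\sqrt{1-|s-p_\perp|^2},\ s-p_\perp\Big)R(v)^{-1}.$$
An **obstacle** is a pair $(i,p)$ such that
$$p\in Z_i,\qquad p_1>0,\qquad |p_\perp-s|<1,\qquad y+p_1v\in\Omega_i.$$
There are finitely many obstacles. If there are none, set $c^+(\omega)=\dagger$ and $\xi=\infty$. Otherwise take the obstacle with least $p_1$, breaking ties by least $i$ and then lexicographically. Set $\xi=p_1$, and define the next record $c^+(\omega)$ by
$$y^+=y+\xi v,\qquad a^+=\big(i,(Z-p)H_i\big),\qquad \nu^+=\nu(p),\qquad (v^+,\beta^+)=\Theta(v,\nu^+).$$
If $(v,\nu^+)\notin\mathcal D$, set $c^+(\omega)=\ddagger$ instead.

**The chain.** Start from $c_0=(y_0,0,0,v_0,\beta_0(v_0))$, with $y_0=x$ in case (B). Given the past, draw $Z^{(n)}$ from $\mu_{a_n}$, and put
$$\omega_n=(c_n,Z^{(n)}),\qquad c_{n+1}=c^+(\omega_n).$$
The limit flight runs at unit speed through $y_0,y_1,\dots$, with flight lengths $\xi_1,\xi_2,\dots$.

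Call a state **regular** if the following hold.

- **(R1)** $v\ne v_*$.
- **(R2)** If $p\in Z_i$ and $p'\in Z_j$ have $p_1=p'_1$, then $ph_i=p'h_j$ for all $h\in H^a$. If $p\in Z_i$ has $p_1=0$, then $ph_i=0$ for all $h\in H^a$.
- **(R3)** If $p\in Z_i$ has $p_1>0$, then $y+p_1v\notin\partial\Omega_i$ and $|p_\perp-s|\ne1$. If also $|p_\perp-s|<1$, then $(v,\nu(p))\in\mathcal D$.

**Lemma 9.** *Almost surely, every $\omega_n$ is regular or equal to $\dagger$, and $\sum\xi_n=\infty$.*

*Proof.* Fix a base point $Z\in Y^a$, and points $p\in Z_i$ and $p'\in Z_j$. The function $\gamma(h)=ph_i-p'h_j$ is real analytic on $H^a$, and $\gamma(hg)=\gamma(h)g$ for $g\in G$. So either $\gamma\equiv0$, or its first coordinate is not identically zero and vanishes only on a null set. The same applies to $h\mapsto ph_i$. There are countably many choices of points, so (R2) holds $\mu_a$-almost surely.

For $p\ne0$, the map $g\mapsto pg$ is a submersion. By $G$-invariance and Fubini's theorem, we get:

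$(*)$ A given Lebesgue-null set $\mu_a$-almost surely contains no nonzero point of $\bigcup Z_i$.

Call $(y,v)$ *good* if $v\ne v_*$, the ray $y+\mathbb R_{>0}v$ meets $\bigcup\partial\Omega_i$ in a set of length zero, and $(v,\nu)\in\mathcal D$ for almost every incoming $\nu$. For each $y$, almost every $v$ is good, by polar coordinates and Fubini's theorem.

If $(y_n,v_n)$ is good, $(*)$ gives (R3) almost surely. It also shows that, given $c_n$ and on the event of no escape, $(\xi_{n+1},\nu_{n+1})$ has a density. By the assumption on $\Theta$, so does $(\xi_{n+1},v_{n+1})$. Hence $(y_{n+1},v_{n+1})$ is almost surely good. Induction proves the first assertion.

For $n\ge1$, the event $\xi_{n+1}\le\delta$ requires a point of $Z^{(n)}$ with $0<p_1\le\delta$ and $|p_\perp|<2$. Grids are locally finite and there are finitely many types. So for some fixed $\delta>0$, this event has conditional probability at most $1/2$ given the past. Hence $\sum\xi_n=\infty$ almost surely. ∎

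### Comparison with the dynamics

Give a centre $y\in\mathcal P_\epsilon$ the type $(i,(L^\epsilon-y/\epsilon)H_i)$, where $i$ is the least index with $y\in\Omega_i\cap\epsilon L_i^\epsilon$. The true trajectory then defines records $c_n^\epsilon$ and states
$$\omega_n^\epsilon=\big(c_n^\epsilon,Z_\epsilon(y_n^\epsilon,v_n^\epsilon)\big).$$
For $n\ge1$, these equal $\dagger$ after escape. They equal $\ddagger$ from the first improper collision on, or if the particle starts inside a ball.

An **$\epsilon$-state** is a state with $Z=Z_\epsilon(y,v)$ such that, if $0\in\bigcup Z_i$, the ray $\beta+\mathbb R_{\ge0}v$ misses the open unit ball. In case (A) we discard the null set of $y_0\in\bigcup\epsilon L_i^\epsilon$. All true states other than $\dagger,\ddagger$ are then $\epsilon$-states.

**Lemma 10.** *Let $\epsilon\to0$ along a sequence, and let $\epsilon$-states $\omega^\epsilon$ converge to a regular state $\omega$. Launch a particle from $y^\epsilon+r\beta^\epsilon$ with velocity $v^\epsilon$. For small $\epsilon$ it starts outside all balls, and:*

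1. *If $c^+(\omega)=\dagger$, it hits nothing.*
2. *Otherwise its next collision is proper, and the record of that collision tends to $c^+(\omega)$.*
3. *In case 2, if $z^\epsilon\in\mathcal P_\epsilon$ tends to $y^+$ and its ball meets the line of flight, then $z^\epsilon$ is eventually the centre hit.*

*Proof.* Write the configuration of $\omega^\epsilon$ as $Zh^\epsilon$, with $h^\epsilon\to1$ in $H^a$. The grains are bounded. So under (3), every centre within $3r$ of the line of flight corresponds to a point in a fixed bounded set. It therefore corresponds to $ph_i^\epsilon$ for one of finitely many fixed pairs $(i,p)$ with $p\in Z_i$. There are three cases.

- If $p_1<0$, the ball is eventually behind the particle.
- If $p_1=0$, its centre is $y^\epsilon$ by (R2), and the ray misses it.
- If $p_1>0$, the ball meets the line exactly when $|(ph_i^\epsilon)_\perp-s^\epsilon|<1$. Its centre tends to $y+p_1v$. By (R1) and (R3), for small $\epsilon$ it is a scatterer of grain $i$ meeting the line if and only if $(i,p)$ is an obstacle. It is then entered at time $p_1+o(1)$, with entry point $\nu(p)+o(1)$.

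By (R2), pairs with equal $p_1$ give exactly the same centre. Pairs with different $p_1$ give centres whose distance is bounded below. This proves 1 and 3. It also shows that the ball hit comes from the first obstacle $(i,p)$, touches no other ball, and has least index $i$.

Finally, $Zh^\epsilon-ph_i^\epsilon\to Z-p$ within $Y_i$. The orbits in $Y_i$ are open, so the types eventually agree. Since $\mathcal D$ is open and $\Theta$ is continuous, 2 follows. ∎

## 5. Convergence of the chain

**Proposition 11.** *For every $n$, the tuple $(\omega_0^\epsilon,\dots,\omega_n^\epsilon)$ converges in law to $(\omega_0,\dots,\omega_n)$.*

*Proof.* By approximation in $L^1$, we may take $f_0$ continuous with compact support. The case $n=0$ is Proposition 7 for data (A). For data (B) it follows from Lemma 6, applied to $L-q$ with arbitrary densities. Assume the result for $n-1$.

**Step 1: localization.** Call
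$$\eta^\epsilon=(\omega_0^\epsilon,\dots,\omega_{n-1}^\epsilon,c_n^\epsilon)$$
the *history*. The induction hypothesis, Skorokhod representation, and Lemmas 9 and 10 show that $\eta^\epsilon$ converges in law to the history $\eta$ of the limit chain.

It remains to prove, for each type $a\neq0$, that
$$\mathbb E\big[F(\eta^\epsilon)\,f(Z_\epsilon(y_n^\epsilon,v_n^\epsilon))\big]\longrightarrow0.\tag{6}$$
Here $F$ is bounded, continuous and supported on $\{a_n=a\}$, and $f\in C_b(Y^a)$ has $\mu_a(f)=0$.

Call a history *regular* if $c_0$ is an initial record of the limit chain, its states are regular, and $c_{k+1}=c^+(\omega_k)\ne\dagger$ for $k<n$. On $\{a_n=a\}$, the history $\eta$ is almost surely regular. So a compact set of regular histories carries all but an arbitrarily small part of the probability of this event.

By a partition of unity and the convergence of $\eta^\epsilon$, it suffices to show that each regular history $\eta^*$ has an open neighbourhood $\mathcal V$ such that (6) holds for all $F\in C_c(\mathcal V)$. Fix such an $\eta^*$.

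**Step 2: parametrization by the last velocity.** By the inverse function theorem, near $\eta^*$ the scattering relation at collision $k$ is equivalent to
$$\nu_k=\hat\nu_k(v_{k-1},v_k),\qquad \beta_k=\hat\beta_k(v_{k-1},v_k),$$
where the functions are $C^1$ and $\partial_2\hat\nu_k$ is invertible. Substitute these, and $\beta_0=\beta_0(v_0)$, into the equations of straight flight:
$$v_{k-1}=\operatorname{dir}(y_k-y_{k-1}+r\nu_k-r\beta_{k-1}),\qquad1\le k\le n.\tag{7}$$

Regard $\mathbf y=(y_0,\dots,y_n)$, $v_n$ and $r$ as free parameters. At $r=0$ the right sides do not depend on the velocities, and $y_k^*\ne y_{k-1}^*$. So the implicit function theorem gives a unique solution $(v_0,\dots,v_{n-1})$ near $(v_0^*,\dots,v_{n-1}^*)$. It is $C^1$ on a set
$$\mathcal N=\mathcal N_1\times\mathcal N_2\times[0,r_0],$$
where $\mathcal N_1$ is a compact neighbourhood of $\mathbf y^*$ and $\mathcal N_2$ is a closed spherical cap about $v_n^*$. Shrinking $\mathcal N$, we keep $v_0,\dots,v_{n-1}$ away from $v_*$.

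Differentiating (7) with respect to $v_n$ gives
$$\dot v_{k-1}=r\,(A_k\dot v_k+A_k'\dot v_{k-1}+A_k''\dot v_{k-2}).$$
The coefficients are linear maps depending continuously on the point of $\mathcal N$, and the last term is absent for $k=1$. At the base point,
$$A_k=|y_k^*-y_{k-1}^*|^{-1}\,\Pi_k\,\partial_2\hat\nu_k,$$
where $\Pi_k:\nu_k^\perp\to v_{k-1}^\perp$ is orthogonal projection. This map is invertible because $v_{k-1}\cdot\nu_k\ne0$.

After shrinking $\mathcal N$ again, induction on $k$ gives
$$\dot v_{k-1}=rT_k\dot v_k,\qquad T_k=(I-rA_k'-r^2A_k''T_{k-1})^{-1}A_k,$$
with each $T_k$ continuous and invertible. Consequently
$$\left\|\frac{\partial v_k}{\partial v_n}\right\|\le Cr\quad(k<n),\qquad \left|\det\frac{\partial v_0}{\partial v_n}\right|=r^{n(d-1)}J=\epsilon^{nd}J,\tag{8}$$
where $J=\prod|\det T_k|$ is continuous and positive on $\mathcal N$.

**Step 3: near $\eta^*$, the solutions are true trajectories.** Call $\mathbf y\in\mathcal N_1$ *allowed* if $y_0$ is a possible initial point and each $y_k$, $k\ge1$, is a centre of type $a_k^*$. For allowed $\mathbf y$ and $v\in\mathcal N_2$, solve (7) with $v_n=v$, and put $Z^{(k)}=Z_\epsilon(y_k,v_k)$ for $k<n$. This defines a history $\eta_\epsilon(\mathbf y,v)$ made of $\epsilon$-states. It describes a particle that ignores all other scatterers.

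We claim that, for a small neighbourhood $\mathcal V$ of $\eta^*$ and all small $\epsilon$, the true histories in $\mathcal V$ are exactly the $\eta_\epsilon(\mathbf y,v)$ that lie in $\mathcal V$.

A true history near $\eta^*$ solves (7), so it has this form by uniqueness. If the converse failed for arbitrarily small $\mathcal V$ and $\epsilon$, there would be a sequence $\eta_\epsilon(\mathbf y,v)\to\eta^*$, with $\epsilon\to0$, none of whose terms is a true history. By (7), the line leaving $y_k+r\beta_k$ in direction $v_k$ enters the ball about $y_{k+1}$ at $y_{k+1}+r\nu_{k+1}$. Lemma 10(3), applied for $k=0,\dots,n-1$, shows that eventually these are the true successive collisions, and they are proper by Lemma 10(2). This contradiction proves the claim.

Shrink $\mathcal V$ so that its $v_n$-coordinates lie in the interior of $\mathcal N_2$.

**Step 4: summation over itineraries.** Let $F\in C_c(\mathcal V)$. For allowed $\mathbf y$ define
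$$\psi_{\epsilon,\mathbf y}(v)=F(\eta_\epsilon(\mathbf y,v))\,f_0(y_0,v_0)\,J(\mathbf y,v,r),$$
extended by zero outside $\mathcal N_2$.

A true history is determined by $(y_0,v_0)$. So for fixed $y_0$, the map $(y_1,\dots,y_n,v)\mapsto v_0$ is injective on $\{\eta_\epsilon(\mathbf y,v)\in\mathcal V\}$. By Step 3 and (8), the expectation in (6) equals
$$\epsilon^{nd}\int\sum_{y_1,\dots,y_n}\ \int_{\mathbb S}\psi_{\epsilon,\mathbf y}(v)\,f(Z_\epsilon(y_n,v))\,dv\,dy_0,\tag{9}$$
where $\mathbf y$ ranges over allowed tuples. In case (B), omit the integral over $y_0$ and read $f_0(v_0)$ for $f_0(y_0,v_0)$.

The functions $\psi_{\epsilon,\mathbf y}$ are uniformly bounded. They are also equicontinuous. Indeed, suppose $v$ moves by $\delta$ within $\mathcal N_2$. By (8), each $v_k$ with $k<n$ moves to some $v_k'$ at distance $O(r\delta)$. So $Z^{(k)}$ is multiplied on the right by
$$D_\epsilon^{-1}R(v_k)^{-1}R(v_k')D_\epsilon=I+O(\delta).$$
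All other entries of the history move by $O(\delta)$. Since $F$ has compact support, it is uniformly continuous under these changes. The factors $f_0$ and $J$ are uniformly continuous, and $\psi_{\epsilon,\mathbf y}$ vanishes on $\partial\mathcal N_2$.

By the Arzelà–Ascoli theorem, all the $\psi_{\epsilon,\mathbf y}$ lie in one relatively compact set $\mathcal K\subset C(\mathbb S)$. There are $O(\epsilon^{-(n-1)d})$ choices of $y_1,\dots,y_{n-1}$, and $y_0$ ranges over a bounded set. Let $B$ be a ball containing the grains. Then the absolute value of (9) is at most
$$C\epsilon^d\sum_{y\in\mathcal Q_\epsilon}\ \sup_{\psi\in\mathcal K}\left|\int_{\mathbb S}\psi(v)f(Z_\epsilon(y,v))\,dv\right|.$$
This tends to zero by Proposition 8, which proves (6). ∎

The law of the first collision is obtained in Step 1 with $n=1$, where only continuity of $\beta_0$ is used. So the first-collision limits of [MS15] exist for continuous $\beta_0$ with no condition on $q$ or on the grids.

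## 6. Proofs of the theorems

### Proof of Theorem 1

First suppose there are finitely many grains, all bounded. By Proposition 11 and Skorokhod representation, along any sequence $\epsilon\to0$ we may assume that $\omega_n^\epsilon\to\omega_n$ almost surely for all $n$.

The true flight times are $|y_n^\epsilon-y_{n-1}^\epsilon|+O(r)$, so they tend to $\xi_n$. The $\xi_n$ are positive, and their sum is infinite by Lemma 9. So on each bounded time interval only finitely many collisions matter. Their times, positions and velocities converge, and they are eventually proper. This gives convergence in Skorokhod space. In case (A), the measures $\mu_a$ were defined from $L$ alone, so the limit does not depend on the shifts.

Now take a general polycrystal. Up to an arbitrarily small error in total variation, uniform in $\epsilon$, we may assume $|y_0|\le\rho$. Given $T$, intersect all grains with the open ball of radius $\rho+T+2$ about the origin. This leaves finitely many bounded grains with null boundaries.

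With probability tending to one, up to time $T$ the truncated trajectory has only proper collisions and stays in the ball of radius $\rho+T+1$. It then agrees with the original trajectory up to time $T$.

In a standard complete metric on Skorokhod space, paths that agree on $[0,T]$ are at distance at most $e^{-T}$. So the original laws are Cauchy in the Prokhorov metric, and they converge. The limit agrees with the truncated limit before time $T$. ∎

### Proof of Theorem 2

Truncate as above, which preserves convexity. Incommensurability gives $S=G^N$ and $W_0=(\mathbb R^d)^N$. So $H=\mathcal A^N$, and under $\mu$ the $Z_i$ are independent Haar-random grids.

Each $Y_j$ is a single orbit, so the type of a scatterer is just its grain. Under the corresponding measure, $Z_j$ is a Haar-random lattice, the other $Z_i$ are Haar-random grids, and all are independent.

Let $\Phi(\xi,w)$ be the density of the first point of a Haar-random grid in the cylinder $\{\xi>0,\ |w|<1\}$. Let $V(\ell)$ be the probability that the cylinder contains no point with $\xi<\ell$. Define $\Phi_{\mathbf0}(\xi,w,s)$ and $V_0(\ell,s)$ in the same way for a Haar-random lattice translated by $-(0,s)$. These are the single-crystal quantities of [MS10]. In [MS15], $V(\ell)$ is written $D_\Phi(\ell)$ and $V_0(\ell,s)$ is written $\Phi(\ell,s)$.

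Suppose the ray from $y$ in direction $v$ crosses successive grains during the intervals $(\ell_k^-,\ell_k^+)$, of lengths $\ell_k$. By convexity these grains are distinct. Independence and translation invariance give the density of $(\xi,w)=(p_1,p_\perp-s)$ for the first obstacle.

For the first flight, on $\ell_k^-<\xi<\ell_k^+$, the density is
$$\Big(\prod_{l<k}V(\ell_l)\Big)\Phi(\xi-\ell_k^-,w).$$
For later flights it is $\Phi_{\mathbf0}(\xi,w,s)$ when $k=1$, and
$$V_0(\ell_1,s)\Big(\prod_{1<l<k}V(\ell_l)\Big)\Phi(\xi-\ell_k^-,w)$$
when $k\ge2$. Both densities vanish between grains.

These are the kernels $\Psi$ and $\Psi_{\mathbf0}$ of [MS15, Theorems 3 and 4], which define the random flight of [MS15, §§1 and 9]. ∎

### Proof of Theorem 3

Truncate to a large ball containing the segment, and choose one index from each commensurability class. Under $\mu$, the lattices underlying the chosen components are independent and Haar-distributed, since their joint law is $S$-invariant.

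For $\delta\le1$, the dual of each of these lattices has a nonzero vector shorter than $\delta$ with probability at least $c_1\delta^d$, where $0<c_1\le1$ [KM, Proposition 7.1].

There is $C\ge1$, depending only on the finite set of lattices, such that $i\sim j$ implies $c'\Lambda_j^*\subset\Lambda_i^*$ for some $0<c'\le C$. These inclusions persist on $Y$. So with probability at least $(c_1\delta^d)^m$, every dual lattice has a nonzero vector shorter than $C\delta$. On this event, each $Z_i$ lies in a family of equally spaced parallel hyperplanes with spacing at least $1/(C\delta)$.

Condition on the underlying lattices. By translation invariance, each $Z_i$ is then a uniformly distributed translate of its lattice. Obstacles from grain $i$ with $p_1\le\xi$ lie in a cylinder of diameter at most $\ell_i+2$, where $\ell_i$ is the length of the segment inside that grain. So the conditional probability of any obstacle with $p_1\le\xi$ is at most
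$$C\delta\sum_{i\text{ met}}(\ell_i+2)\le2C\delta(\xi+n_\xi).$$
Take $\delta=1/(4C(\xi+n_\xi))$. Then $\mathbb P(\xi_1>\xi\mid y_0,v_0)\ge\frac12(c_1\delta^d)^m$, as required. ∎
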